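\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Zar}{\mathfrak{Z}}
\newcommand{\Mar}{\mathfrak{M}}
\newcommand{\MZ}{\mathcal{MZ}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\ind}[1]{\mathrel{\downarrow_{#1}}}

\begin{document}
\title[Markov's problem for subgroups of stable groups]{Markov's problem for linear groups\\ and subgroups of stable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Markov and Zariski topologies coincide on every subgroup of a stable group. In particular, every unconditionally closed subset of a linear group, over any field and of any cardinality, is algebraic. This contains both the theorem of Shakhmatov and Ya\~nez on free groups and the known theorem on abelian groups. Two ZFC examples mark the limits of the result. The two topologies differ on a nilpotent group of class $2$, which answers a question of Dikranjan and Shakhmatov, and they differ on a group whose Zariski topology is Noetherian.
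\end{abstract}

\maketitle

\section{Introduction and main results}

For a group $G$, put $G[x]=G*\langle x\rangle$. Given $w\in G[x]$ and $g\in G$, write $w(g)$ for the result of substituting $g$ for $x$. The sets $E_w=\{g\in G:w(g)=1\}$ are called \emph{elementary algebraic}, and intersections of finite unions of them are called \emph{algebraic}. The algebraic sets are the closed sets of the \emph{Zariski topology} $\Zar_G$ \cite{Bryant,DS_R}. The sets closed in all Hausdorff group topologies on $G$ are called \emph{unconditionally closed}, and they are the closed sets of the \emph{Markov topology} $\Mar_G$. One always has $\Zar_G\subseteq\Mar_G$, and Markov's problem \cite{Markov45} asks whether equality holds. As in \cite{DS_R,SY}, the class of groups satisfying $\Zar_G=\Mar_G$ is denoted by $\MZ$.

Markov \cite{Markov46} showed that $\MZ$ contains the countable groups. Dikranjan and Shakhmatov \cite{DS_R} and Sipacheva \cite{Sip1} added the abelian groups and, more generally, the direct sums of an abelian group and a family of countable groups. Banakh, Guran and Protasov \cite{BGP} added the symmetric groups. Groups outside $\MZ$ were constructed by Hesse \cite{Hesse} and, under the Continuum Hypothesis, by Sipacheva \cite{Sip2}; these groups admit no non-discrete Hausdorff group topology. Our starting point is the following result.

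\begin{theorem}[Shakhmatov and Ya\~nez \cite{SY}]\label{thm:SY}
The class $\MZ$ contains all free groups.
\end{theorem}

A group $\Gamma$ is \emph{stable} if no first-order formula $\phi(\bar x,\bar y)$ in the language of groups has the following property: for every $n$ there are tuples $\bar a_i,\bar b_i$ ($i\le n$) in $\Gamma$ such that $\phi(\bar a_i,\bar b_j)$ holds exactly when $i<j$. We extend Theorem \ref{thm:SY} to all groups which embed in a stable group.

\begin{theorem}\label{thm:main}
If $G$ is a subgroup of a stable group, then every unconditionally closed subset of $G$ is algebraic; that is, $\Zar_G=\Mar_G$. In particular, this holds for every subgroup $G$ of $\mathrm{GL}_n(K)$, where $K$ is an arbitrary field.
\end{theorem}

The group $G$ itself need not be stable. We prove a more precise statement, which also covers the direct sums mentioned above.

\begin{theorem}\label{thm:sequence}
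Let $G$ be a direct sum of groups, each of which is countable or is a subgroup of a stable group. If $g$ lies in the $\Zar_G$-closure of a set $A\subseteq G$, then there is a Hausdorff group topology on $G$ in which some sequence of elements of $A$ converges to $g$. Consequently, $G\in\MZ$.
\end{theorem}

Both theorems are proved in Section \ref{sec:proof}. The arguments in \cite{DS_R,Sip1,SY} topologize a countable subgroup and then extend the topology to the whole group. We instead construct the topology on $G$ directly, and use stability to control conjugation by uncountably many elements.

Free groups, abelian groups and linear groups all have Noetherian Zariski topology \cite{Bryant}, and one might hope that this is the real reason why they lie in $\MZ$. It is not sufficient.

\begin{theorem}\label{thm:noeth}
There is a group $G$ such that $\Zar_G$ is Noetherian while $\Mar_G$ has an infinite closed discrete subspace. In particular, $G\notin\MZ$.
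\end{theorem}

Dikranjan and Shakhmatov \cite[Question 12.1]{DS_MZ} asked whether nilpotent groups belong to $\MZ$. The question is repeated in \cite[Question 8.13]{DT} and in \cite[Section 7]{SY}. The answer is negative.

\begin{theorem}\label{thm:nilp}
For every prime $p$ there is a group $G\notin\MZ$ of cardinality $\aleph_1$ whose commutator subgroup is central and has order $p$.
\end{theorem}

Since countable groups and abelian groups lie in $\MZ$, neither the cardinality nor the nilpotency class can be lowered. The example also shows that stability in Theorem \ref{thm:main} cannot be weakened to simplicity of the first-order theory (Remark \ref{rem:simple}). All our results are theorems of ZFC.

Section \ref{sec:MZ} lists the examples of stable groups that we need and derives Theorem \ref{thm:SY} from Theorem \ref{thm:main}. In Section \ref{sec:strat} we introduce stratified groups and show that Markov's construction for countable groups can be carried out in them (Theorem \ref{thm:top}). Section \ref{sec:stable} is the core of the paper: it shows that stable groups are stratified (Theorem \ref{thm:stable}). Section \ref{sec:proof} combines these results with a reduction to countable sets. Theorems \ref{thm:nilp} and \ref{thm:noeth} are proved in Sections \ref{sec:nilp} and \ref{sec:noeth}, which can be read independently of the rest. Section \ref{sec:questions} contains open questions.

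Throughout, $\N=\{0,1,\dots\}$, and ``countable'' means ``at most countable''. We use freely that translations are homeomorphisms of $\Zar_G$, and that $1$ lies in the $\Zar_G$-closure of $A$ if and only if $A$ is not covered by finitely many sets $E_w$ with $w(1)\ne1$.

\section{New members of the class $\MZ$}\label{sec:MZ}

\begin{fact}[see \cite{Poizat}]\label{fact:examples}
Abelian groups are stable, and so is $\mathrm{GL}_n(K)$ for every algebraically closed field $K$. A direct product of finitely many stable groups is stable.
\end{fact}

Passing to algebraic closures, we get the following from Theorem \ref{thm:main}.

\begin{corollary}\label{cor:linear}
Let $K_1,\dots,K_r$ be fields and let $B$ be an abelian group. Every subgroup of $\mathrm{GL}_{n_1}(K_1)\times\dots\times\mathrm{GL}_{n_r}(K_r)\times B$ belongs to $\MZ$.
\end{corollary}

Every finitely generated subgroup of a free group $F$ embeds in $\mathrm{SL}_2(\mathbb Q)$, so $F$ embeds in $\mathrm{SL}_2(K)$ for some ultrapower $K$ of $\mathbb Q$. Thus Theorem \ref{thm:SY} is a special case of Corollary \ref{cor:linear}. Other special cases are all subgroups of compact Lie groups and of $\mathrm{GL}_n(\mathbb Q_p)$.

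Torsion-free hyperbolic groups are stable by a theorem of Sela \cite{Sela}, and stability passes to ultrapowers. This gives another generalization of Theorem \ref{thm:SY}.

\begin{corollary}
Let $\Gamma$ be a torsion-free hyperbolic group. If every finitely generated subgroup of a group $G$ embeds in $\Gamma$, then $G\in\MZ$.
\end{corollary}

\section{Convergent sequences in stratified groups}\label{sec:strat}

\begin{definition}\label{def:strat}
The \emph{trace} of a tuple $(g_1,\dots,g_m)\in G^m$ on a subgroup $H$ of $G$ is the set
\[
\{(y_0,\dots,y_m)\in H^{m+1}:\ y_0g_1y_1\cdots g_my_m=1\}.
\]
We call $G$ \emph{stratified} if for every countable subgroup $H$ there are maps $\kappa_j:G\to\N$ ($j\in\N$) with the following property. For every $n\in\N$ and all pairwise distinct $j_1,\dots,j_m\in\N$, the tuples satisfying $\kappa_{j_i}(g_i)\le n$ for $i=1,\dots,m$ have only finitely many different traces on $H$.
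\end{definition}

\begin{lemma}\label{lem:closure}
Countable groups are stratified. Subgroups and direct sums of stratified groups are stratified.
\end{lemma}
\begin{proof}
For a countable group take injective maps $\kappa_j$, and for a subgroup restrict the maps.

Let $H$ be a countable subgroup of a direct sum $G=\bigoplus_{i\in I}G_i$ of stratified groups. List the union of the supports of the elements of $H$ as $I_0=\{i_0,i_1,\dots\}$. Let $H_s$ be the projection of $H$ to $G_{i_s}$, and let $\kappa^s_j$ be maps as in Definition \ref{def:strat} for $H_s$ in $G_{i_s}$. Define $\kappa_j(g)$ as the least $n$ such that $s\le n$ and $\kappa_j^s(g(i_s))\le n$ whenever $g(i_s)\neq1$.

Suppose that $\kappa_{j_t}(g_t)\le n$ for $t=1,\dots,m$. If $g_1\cdots g_m$ has a non-trivial coordinate outside $I_0$, the trace of $(g_1,\dots,g_m)$ on $H$ is empty. Otherwise it is determined by the traces of $(g_1(i_s),\dots,g_m(i_s))$ on $H_s$ for $s\le n$. Each of these has finitely many possible values, because $\kappa^s_{j_t}(g_t(i_s))\le\max\{n,\kappa^s_{j_t}(1)\}$.
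\end{proof}

In the next proof, the choice of the sequence follows Markov \cite{Markov46}. The neighbourhoods are of the kind used in the theory of topologies determined by sequences \cite{PZ}.

\begin{theorem}\label{thm:top}
Let $G$ be a stratified group, and let $A\subseteq G$ be a countable set whose $\Zar_G$-closure contains $1$. Then some sequence of elements of $A$ converges to $1$ in some Hausdorff group topology on $G$.
\end{theorem}
\begin{proof}
Fix maps $\kappa_j$ for the subgroup $H$ generated by $A$. We choose $a_0,a_1,\ldots\in A$ recursively. Suppose that $a_k$ has been chosen for $k<n$. Call a word $w=y_0g_1y_1\cdots g_my_m\in G[x]$ \emph{$n$-admissible} if every $y_i$ belongs to $\{1,x^{\pm1}\}\cup\{a_k^{\pm1}:k<n\}$ and there are pairwise distinct $j_1,\dots,j_m\le n$ with $\kappa_{j_i}(g_i)\le n$ for all $i$. By Definition \ref{def:strat}, there are only finitely many sets $E_w\cap H$ with $w$ $n$-admissible. Those which miss $1$ do not cover $A$. So we can choose $a_n\in A$ such that
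\begin{equation}\label{eq:generic}
w(a_n)=1\ \text{ implies }\ w(1)=1\quad\text{for every $n$-admissible word $w$.}
\end{equation}

For a map $f:\N\times G\to\N$, let $U_f$ be the set of all products
\begin{equation}\label{eq:product}
\prod_{i=1}^m g_ia_{n_i}^{\varepsilon_i}g_i^{-1}\qquad(m\ge0,\ g_i\in G,\ \varepsilon_i=\pm1)
\end{equation}
for which there are pairwise distinct $j_1,\dots,j_m$ with $n_i\ge f(j_i,g_i)$ for all $i$. Then $1\in U_f=U_f^{-1}$ and $U_{\max(f,f')}\subseteq U_f\cap U_{f'}$. If $f'(j,g)=\max\{f(2j,g),f(2j+1,g)\}$, then $U_{f'}U_{f'}\subseteq U_f$. If $b\in G$ and $f'(j,g)=f(j,bg)$, then $bU_{f'}b^{-1}\subseteq U_f$. Hence the sets $U_f$ form a base of neighbourhoods of $1$ for a group topology. The sequence $(a_n)$ converges to $1$, because $a_n\in U_f$ for $n\ge f(0,1)$.

To see that the topology is Hausdorff, let $h\ne1$ and put
\[
f(j,g)=\max\{2j+2,\ \kappa_0(h^{-1}),\ \kappa_{2j+1}(g),\ \kappa_{2j+2}(g^{-1})\}.
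\]
Suppose that $h\in U_f$, and write $h$ in the form \eqref{eq:product} with $m$ as small as possible. Then $m\ge1$; let $n=\max_i n_i$. In the expression $h^{-1}\prod_i g_ia_{n_i}^{\varepsilon_i}g_i^{-1}$, replace $a_{n_i}$ by $x$ whenever $n_i=n$. The resulting word $w$ is $n$-admissible, as we see by giving $h^{-1}$, $g_i$, $g_i^{-1}$ the indices $0$, $2j_i+1$, $2j_i+2$. Since $w(a_n)=1$, \eqref{eq:generic} gives $w(1)=1$. So the factors with $n_i=n$ can be deleted, which contradicts the minimality of $m$.
\end{proof}

\section{Stable groups are stratified}\label{sec:stable}

Throughout this section, $\Gamma$ is a stable group with complete theory $T$, and $H$ is a countable subgroup of $\Gamma$. We work in a monster model of $T^{\mathrm{eq}}$, so elements may be imaginary. A \emph{model} is a small elementary submodel of the monster, $\acl$ is algebraic closure, and $A\ind{B}C$ means that $A$ is forking independent from $C$ over $B$. For a formula $\sigma(\bar y)$ with arbitrary parameters and a model $N$, we write $\sigma(N)$ for the set of tuples from $N$ which satisfy $\sigma$ in the monster.

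\begin{fact}[see {\cite[Chapters II and III]{Shelah}} or {\cite[Chapter 8]{TZ}}]\label{fact:stab}\mbox{}
\begin{itemize}
\item[(i)] Independence is symmetric and monotone. If $B\subseteq C\subseteq D$, then $A\ind{B}D$ holds if and only if $A\ind{B}C$ and $A\ind{C}D$. If $A\ind{B}C$, then there is a model $N\supseteq A\cup B$ with $N\ind{B}C$.
\item[(ii)] If $B=\acl(B)$, then a complete type over $B$ has a unique non-forking extension to any larger set, and its global non-forking extension is definable over $B$.
\item[(iii)] For every parameter-free formula $\phi(x,\bar u)$ there is a parameter-free formula $\phi^*(\bar u,v)$, with $v$ a single variable, having the following property. If $B=\acl(B)$ and a global type $p(x)$ is definable over $B$, then there is $e\in B$ such that, for all $\bar d$, we have $\phi(x,\bar d)\in p$ if and only if $\phi^*(\bar d,e)$ holds.
\end{itemize}
\end{fact}

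Item (iii) is the uniform definability of types, with $e$ the canonical parameter of the definition.

We shall attach to each element a finite tree of earlier elements which define parts of its type. This device comes from the representation theorems of Cohen and Shelah \cite{CS}, which were applied to colourings of stable graphs in \cite{HKS}. The difficulty here is that each replacement of an element by earlier ones makes the formula under consideration more complicated. We handle this by assigning weights to elements and replacing them in the order of their weights.

Put $\Omega=\Gamma^{\mathrm{eq}}$ and fix a countable model $M\preceq\Omega$ containing $H$. Well-order $\Omega$ as follows: list $M$ first, and after that always list next an element algebraic over the elements already listed, if an unlisted one exists. Let $\Omega_{<c}$ be the set of predecessors of $c$. Each $c\in\Omega\setminus M$ is then of one of two kinds.
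\begin{itemize}
\item It is \emph{algebraic}: $c\in\acl(\Omega_{<c})$.
\item It is \emph{free}: $\Omega_{<c}$ is algebraically closed.
\end{itemize}
List all parameter-free formulas with a distinguished variable as $\theta_k(x,\bar v)$, $k\in\N$. For algebraic $c$, fix a number $k(c)$ and a tuple $\bar b_c$ of distinct elements of $\Omega_{<c}$ such that $\theta_{k(c)}(x,\bar b_c)$ has finitely many solutions, $c$ among them. For all other $c\in\Omega$ put $k(c)=0$. For free $c$, let $p_c$ be the global non-forking extension of the type of $c$ over $\Omega_{<c}$. For each $\phi(x,\bar u)$ with $x$ of the sort of $c$, let $e(c,\phi)\in\Omega_{<c}$ be the element given by Fact \ref{fact:stab}(iii) for $p_c$.

\begin{definition}
A \emph{letter} is a variable or an element of $\Omega$; letters of the second kind are \emph{constants}. A \emph{string} is a single letter of any sort, or a formal product of letters of the group sort (the empty product being $1$). A \emph{condition} is an expression $\sigma(\bar y)=\chi(t_1,\dots,t_l)$, where $\chi$ is a parameter-free formula and $t_1,\dots,t_l$ are strings in which each variable of $\bar y$ occurs exactly once in total and no other variable occurs.
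\end{definition}

Suppose that a constant $c$ occurs $r\ge1$ times in such a condition. Cutting the strings at the occurrences of $c$, we can write
\begin{equation}\label{eq:cut}
\sigma(\bar y)=\phi(c,\bar t(\bar y)),
\end{equation}
where $\bar t$ lists the resulting pieces, which are strings not containing $c$. Here $\phi(x,\bar u)$ is obtained from $\chi$ by replacing each of its free variables with a new variable, with $x$, or with a product $u_0xu_1\cdots xu_s$, so that $x$ is used $r$ times in all. We call such a formula $\phi$ an \emph{$r$-cut} of $\chi$. Up to the names of variables, $\chi$ has finitely many $r$-cuts.

Define finite sets $\Delta_n$ and $\Theta_n$ of parameter-free formulas by recursion. Let $\Delta_0$ consist of the formula $u=1$. Let $\Theta_n$ consist of the $r$-cuts of members of $\Delta_n$ with $1\le r\le3^nn$. Let $\Delta_{n+1}$ consist of the members of $\Delta_n\cup\Theta_n$, the formulas $\phi^*$ for $\phi\in\Theta_n$, and the formulas
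\[
\phi^{(k)}(\bar u,\bar u',\bar v):\qquad \forall x\,\bigl(\theta_k(x,\bar v)\to(\phi(x,\bar u)\leftrightarrow\phi(x,\bar u'))\bigr)
\]
for $\phi\in\Theta_n$ and $k\le n$, whenever the sorts of $x$ agree.

For $c\in\Omega$ and $q\in\N$, define a finite set $P(c,q)\subseteq\Omega_{<c}$ as follows. It is empty if $c\in M$. It is the set of entries of $\bar b_c$ if $c$ is algebraic. It is the set of all elements $e(c,\phi)$ with $\phi\in\Theta_q$ if $c$ is free.

\begin{definition}\label{def:weighted}
Let $D\subseteq\Omega$ be a non-empty finite set, let $W:D\to\N\setminus\{0\}$ be an injection, and put $D_n=\{d\in D:W(d)\ge n\}$. We call $(D,W)$ a \emph{weighted set} if
\[
k(c)\le W(c)\quad\text{and}\quad P(c,W(c))\subseteq D_{W(c)+1}\qquad\text{for all }c\in D.
\]
A condition $\chi(t_1,\dots,t_l)$ has \emph{stage $n$} with respect to $(D,W)$ if $\chi\in\Delta_n$ and every constant $d$ in it belongs to $D_n$ and occurs at most $3^nW(d)$ times.
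\end{definition}

\begin{lemma}\label{lem:reduction}
Let $(D,W)$ be a weighted set and let $\sigma(\bar y)$ be a condition of stage $n$. Let $L\supseteq M$ be an initial segment of $\Omega$, and let $N\supseteq L$ be a model with $N\ind{L}\Omega$.
\begin{itemize}
\item[(a)] There is a formula $\rho(\bar y)$ with parameters in $\acl(D_n\cap L)$ such that $\sigma(N)=\rho(N)$.
\item[(b)] If $\sigma$ contains a constant, then there is a condition $\sigma'$ of some stage $n'$ with $n<n'\le\max W+1$, having at most $2|\bar y|+1$ variables, such that one of the following holds:
\begin{itemize}
\item[(b1)] $\sigma(N)=\{\bar y:(c,\bar y)\in\sigma'(N)\}$ for some $c\in D_n\cap L$;
\item[(b2)] $\sigma'(N)$ is an equivalence relation with finitely many classes, and $\sigma(N)$ is a union of its classes;
\item[(b3)] $\sigma(N)=\sigma'(N)$.
\end{itemize}
\end{itemize}
\end{lemma}
\begin{proof}
The lemma is trivial if $\sigma$ has no constants, and in particular if $n>\max W$. We argue by downward induction on $n$, for all $\sigma$, $L$ and $N$ simultaneously.

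Let $c$ be the constant of least weight in $\sigma$, and put $q=W(c)\ge n$. Since $c$ occurs at most $3^qq$ times and $\Delta_n\subseteq\Delta_q$, we can write $\sigma$ in the form \eqref{eq:cut} with $\phi\in\Theta_q$. All constants in $\bar t$ have weight greater than $q$, so
\[
\tau(x,\bar y)=\phi(x,\bar t(\bar y))
\]
is a condition of stage $q+1$. We first prove (b) with $n'=q+1$.

\smallskip
\emph{Case 1: $c\in L$.} Then (b1) holds with $\sigma'=\tau$.

\smallskip
\emph{Case 2: $c\notin L$ and $c$ is algebraic.} Put
\[
\sigma'(\bar y,\bar y')=\phi^{(k(c))}(\bar t(\bar y),\bar t(\bar y'),\bar b_c).
\]
We have $k(c)\le q$, and the entries of $\bar b_c$ lie in $D_{q+1}$. Each constant $d$ occurs at most $2\cdot3^nW(d)+1\le3^{q+1}W(d)$ times. So $\sigma'$ has stage $q+1$. It says that $\tau(x,\bar y)$ and $\tau(x,\bar y')$ agree at each of the finitely many solutions $x$ of $\theta_{k(c)}(x,\bar b_c)$. One of these solutions is $c$, so (b2) holds.

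\smallskip
\emph{Case 3: $c\notin L$ and $c$ is free.} Put
\[
\sigma'(\bar y)=\phi^*(\bar t(\bar y),e(c,\phi)).
\]
This condition has stage $q+1$, because $e(c,\phi)\in P(c,q)\subseteq D_{q+1}$. We show that (b3) holds.

Let $B=\Omega_{<c}$ and $L'=B\cup\{c\}$, and let $c'$ realize the restriction of $p_c$ to $\Omega\cup N$. Since $L\subseteq B$, we have $N\ind{B}\Omega$, and hence $c\ind{B}N$. By Fact \ref{fact:stab}(ii),
\begin{equation}\label{eq:sametype}
\text{$c$ and $c'$ have the same type over $B\cup N$.}
\end{equation}
We also have $N\ind{L'}\Omega$ and $c'\ind{L'\cup N}\Omega$, and therefore $N\cup\{c'\}\ind{L'}\Omega$. Choose a model $N'\supseteq L'\cup N\cup\{c'\}$ with $N'\ind{L'}\Omega$.

Apply the inductive hypothesis (a) to $\tau$, $L'$ and $N'$. It gives a formula $\rho'(x,\bar y)$ with parameters in $\acl(D_{q+1}\cap L')$ which agrees with $\tau$ on $N'$. Since $W(c)=q$, we have $c\notin D_{q+1}$, so $D_{q+1}\cap L'\subseteq B$. As $B$ is algebraically closed, the parameters of $\rho'$ lie in $B$. For $\bar y$ in $N$, \eqref{eq:sametype} now gives
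\[
\sigma(\bar y)\iff\tau(c,\bar y)\iff\rho'(c,\bar y)\iff\rho'(c',\bar y)\iff\tau(c',\bar y).
\]
By the choice of $c'$, the last statement means that $\phi(x,\bar t(\bar y))\in p_c$, which is equivalent to $\sigma'(\bar y)$. This proves (b).

\smallskip
It remains to prove (a). By the inductive hypothesis, $\sigma'(N)=\rho''(N)$ for a formula $\rho''$ with parameters in the set $C=\acl(D_n\cap L)\subseteq N$. Under (b1) or (b3), (a) follows at once. Under (b2), since $N$ is a model, $\rho''$ defines in the monster an equivalence relation with finitely many classes. The code of each class is algebraic over $C$, so it lies in $C$. Hence every union of classes is definable over $C$.
\end{proof}

\begin{theorem}\label{thm:stable}
Every stable group is stratified.
\end{theorem}
\begin{proof}
For $g\in\Gamma$ and $j\in\N$ we build a tree $\mathcal T(g,j)$, each node of which has a label in $\Omega$ and a weight in $\N\setminus\{0\}$. The root has label $g$ and weight $3^j5^{k(g)}$. If a node has label $c$ and weight $q$, and $P(c,q)=\{d_1<\dots<d_l\}$, then the node has $l$ children. The $i$-th child has label $d_i$ and weight $2^q3^i5^{k(d_i)}$.

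The tree is finitely branching, and labels decrease along its branches, so it is finite by K\"onig's lemma. Fix an enumeration of $M$. Let $\kappa_j(g)$ be the least $n$ such that all weights in $\mathcal T(g,j)$ are at most $n$ and all its labels which lie in $M$ are among the first $n$ elements of $M$.

Fix $n$ and pairwise distinct $j_1,\dots,j_m$, and suppose that $\kappa_{j_i}(g_i)\le n$ for all $i$. Consider the disjoint union of the trees $\mathcal T(g_i,j_i)$. Roots have odd weights, and the weight of a root determines its $j_i$. The weight of any other node is even, and it determines the weight of the parent and the position of the node among the children. By induction on the weight, distinct nodes have distinct weights.

Let $D$ be the set of all labels, and let $W(c)$ be the largest weight of a node with label $c$. Then $W$ is injective and $W(c)\ge5^{k(c)}>k(c)$. The children of the node of weight $W(c)$ show that $P(c,W(c))\subseteq D_{W(c)+1}$. Thus $(D,W)$ is a weighted set. Moreover, $\max W\le n$, and $D\cap M$ is contained in the set of the first $n$ elements of $M$.

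Let $\sigma_0(y_0,\dots,y_m)$ be the condition $y_0g_1y_1\cdots g_my_m=1$. A constant which occurs $r$ times in it labels $r$ roots, so it has weight at least $r$. Hence $\sigma_0$ has stage $0$. Repeated application of Lemma \ref{lem:reduction}(b) with $L=N=M$ gives conditions $\sigma_0,\sigma_1,\dots,\sigma_s$ of increasing stages, all at most $n+1$, such that $\sigma_s$ has no constants.

Here $s\le n+1$, so the number of variables of $\sigma_s$ is bounded in terms of $m$ and $n$. Since $\Delta_{n+1}$ is finite and each variable occurs once, $\sigma_s(M)$ belongs to a finite family of sets depending only on $m$ and $n$. Each of (b1), (b2) and (b3) leaves finitely many possibilities for $\sigma_i(M)$ once $\sigma_{i+1}(M)$ is given. Therefore $\sigma_0(M)$ also belongs to a finite family depending only on $m$ and $n$. The trace of $(g_1,\dots,g_m)$ on $H$ is $\sigma_0(M)\cap H^{m+1}$, so the maps $\kappa_j$ are as required.
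\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:sequence}}\label{sec:proof}

The remaining step is a reflection argument in the spirit of \cite{DS_R}.

\begin{lemma}\label{lem:tight}
Let $G=\bigoplus_{i\in I}G_i$ be as in Theorem \ref{thm:sequence}. If $1$ lies in the $\Zar_G$-closure of $A\subseteq G$, then it lies in the $\Zar_G$-closure of a countable subset of $A$.
\end{lemma}
\begin{proof}
Let $\mathcal N$ be a countable elementary submodel of a sufficiently large $H(\vartheta)$ with $(G_i)_{i\in I},A\in\mathcal N$. Put $A_0=A\cap\mathcal N$. Suppose, for a contradiction, that $A_0\subseteq E_{w_1}\cup\dots\cup E_{w_r}$, where $w_s(1)\ne1$ for all $s$.

Write $G=G'\times G''$, where $G'$ is the sum over $I\cap\mathcal N$. Then $A_0\subseteq G'$. Let $w_s'$ and $w_s''$ be the words obtained by projecting the coefficients of $w_s$ to $G'$ and $G''$. For $a\in G'$ we have $w_s(a)=w_s'(a)w_s''(1)$. We may discard $w_s$ if $w_s''(1)\ne1$, and replace it by $w_s'$ otherwise. So we may assume that all coefficients are supported on a finite set $J\subseteq I\cap\mathcal N$.

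Let $K\in\mathcal N$ be the product of the uncountable groups $G_i$ with $i\in J$. By Fact \ref{fact:examples}, $K$ is a subgroup of a stable group. Let $\bar g\in K^l$ list the $K$-components of the coefficients. All other coordinates of the coefficients belong to $\mathcal N$. Replacing $\bar g$ by an arbitrary $\bar u\in K^l$ turns $E_{w_1}\cup\dots\cup E_{w_r}$ into an algebraic set $E(\bar u)$. The family of these sets belongs to $\mathcal N$, and $A_0\subseteq E(\bar g)$ while $1\notin E(\bar g)$.

We choose $\bar u_n\in K^l\cap\mathcal N$ and $a_n\in A_0$ recursively. By elementarity, with $\bar g$ as a witness, there is $\bar u_n$ such that $E(\bar u_n)$ contains $a_0,\dots,a_{n-1}$ but not $1$. The sets $E(\bar u_0),\dots,E(\bar u_n)$ do not cover $A$, so by elementarity there is $a_n\in A_0$ outside all of them. Thus
\[
a_i\in E(\bar u_n)\iff i<n.
\]
Each of the $r$ equations defining the relation $a\in E(\bar u)$ splits into two parts. One is a requirement on $a$ alone, and the other is an equation in $K$ involving $\bar u$ and the $K$-component of $a$. Pass to a subsequence on which the requirements on $a_i$ alone have constant truth values. We obtain a quantifier-free formula which witnesses that no group containing $K$ is stable, a contradiction.
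\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:sequence}:}
After a translation we may assume that $g=1$, and by Lemma \ref{lem:tight} we may assume that $A$ is countable. By Theorem \ref{thm:stable} and Lemma \ref{lem:closure}, $G$ is stratified. Theorem \ref{thm:top} now provides the topology and the sequence. In particular, an unconditionally closed set contains its $\Zar_G$-closure, so it is algebraic.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:main}:}
Apply Theorem \ref{thm:sequence} with a single summand. The statement on linear groups follows from Fact \ref{fact:examples}.\qed

\section{A nilpotent group outside the class $\MZ$}\label{sec:nilp}

Our example is related to the uncountable extraspecial groups without uncountable abelian subgroups studied by Shelah and Stepr\=ans \cite{ShSt}, but it needs much less combinatorics.

Let $P$ be the set of non-empty finite subsets of $\omega_1$. Fix a linear order $\prec$ on $P$ such that $s\prec t$ whenever $\max s<\max t$. Let $V$ be the vector space over $\mathbb F_p$ with basis $\{v_s:s\in P\}$. Define a bilinear form $\beta$ on $V$ by putting $\beta(v_s,v_t)=1$ if $s\prec t$ and $s,t$ are incomparable under inclusion, and $\beta(v_s,v_t)=0$ otherwise. Let $G=V\times\mathbb F_p$ with multiplication
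\[
(u,\lambda)(v,\mu)=(u+v,\ \lambda+\mu+\beta(u,v)).
\]
Put $z=(0,1)$ and $e_s=(v_s,0)$. The commutator of $(u,\lambda)$ and $(v,\mu)$ is $z^{\beta(u,v)-\beta(v,u)}$. Hence the commutator subgroup is the central subgroup $\langle z\rangle$ of order $p$, and $e_s$ commutes with $e_t$ if and only if $s$ and $t$ are comparable under inclusion.

The group $G$ is the directed union of the subgroups $G_S=\langle z,\ e_s:s\subseteq S\rangle$, $S\in P$. Since $e_t$ has order $p$,
\begin{equation}\label{eq:central}
\text{if $S\subsetneq t$, then $e_t$ centralizes $G_S$ and $\langle e_t\rangle\cap G_S=\{1\}$.}
\end{equation}

\medskip
\noindent{\bf Proof of Theorem \ref{thm:nilp}:}
Clearly $|G|=\aleph_1$. We show that $A=\{e_s:s\in P\}$ is unconditionally closed but not algebraic.

Let $w_1,\dots,w_r\in G[x]$ satisfy $w_i(1)\ne1$. Choose $S$ such that all their coefficients lie in $G_S$, and choose $t\supsetneq S$. By \eqref{eq:central}, $w_i(e_t)=e_t^{k_i}w_i(1)\ne1$, where $k_i$ is the exponent sum of $x$ in $w_i$. So the sets $E_{w_i}$ do not cover $A$. Thus $1$ lies in the $\Zar_G$-closure of $A$, although $1\notin A$.

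Now fix a Hausdorff group topology on $G$ and a point $g\in G$, say $g\in G_S$. The commutator map is continuous and has finite range, so it is locally constant. Therefore all centralizers are open, and $g$ has a neighbourhood $U$ whose elements commute pairwise. The set $C=\{s\in P:e_s\in U\}$ is a chain of finite sets, so $\bigcup C$ is countable. Choose $\alpha\in\omega_1\setminus(S\cup\bigcup C)$ and put $t=S\cup\{\alpha\}$. By \eqref{eq:central}, the centralizer $U'$ of $e_t$ is a neighbourhood of $g$. If $e_s\in U\cap U'$, then $s$ is comparable with $t$ and $\alpha\notin s$, so $s\subseteq S$. Thus $U\cap U'\cap A$ is finite. It follows that $A$ has no accumulation points, and so it is closed.\qed

\begin{remark}\label{rem:simple}
Let $u\in V$ be non-zero, let $s$ be minimal under inclusion in its support, and let $\alpha$ exceed all ordinals occurring in that support. Then $(u,\lambda)$ cannot commute with both $e_{\{\alpha\}}$ and $e_{s\cup\{\alpha\}}$. So the centre of $G$ is $\langle z\rangle$, and for odd $p$ the group $G$ is extraspecial of exponent $p$. Infinite groups of this kind have supersimple theory \cite{Felgner,MS}. Hence Theorem \ref{thm:main} does not extend from stable theories to simple ones.
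\end{remark}

\section{A group with Noetherian Zariski topology outside the class $\MZ$}\label{sec:noeth}

Consider the three sets
\[
V_1=\N,\qquad V_2=\N^{V_1},\qquad V_3=\N^{V_1\times V_2},
\]
regarded as disjoint. An \emph{edge} is a pair of points from two different $V_i$, and a \emph{triangle} is a triple $t=(\alpha,\beta,\gamma)\in V_1\times V_2\times V_3$. The alphabet $S$ consists of a letter $h$, letters $a_n$ for $n\in\N$, and \emph{special} letters $g_{e,i}$, where $e$ is an edge and $1\le i\le100$. List the words $a_na_m^{-1}$ with $n<m$ as $b_0,b_1,\dots$. For each triangle put
\[
r_t=h^{-1}\prod_{i=1}^{100}
\bigl(g_{\alpha\beta,i}\,b_{\gamma(\alpha,\beta)}\,g_{\alpha\beta,i}^{-1}\bigr)
\bigl(g_{\alpha\gamma,i}\,b_{\beta(\alpha)}\,g_{\alpha\gamma,i}^{-1}\bigr)
\bigl(g_{\beta\gamma,i}\,b_{\alpha}\,g_{\beta\gamma,i}^{-1}\bigr).
\]
In this section, $G$ is the group with generators $S$ and relators $r_t$.

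Each $r_t$ is cyclically reduced and has length $1201$. Each special letter occurring in it occurs exactly twice, once with each sign. Every subword of length $6$ of the cyclic word $r_t^{\pm1}$ contains special letters from two consecutive brackets. These letters belong to different edges of $t$, so they determine $t$, the sign and the position. Thus:
\begin{equation}\label{eq:pieces}
\text{a word of length $6$ occurs at most once in all the cyclic words $r_t^{\pm1}$ together.}
\end{equation}
So the presentation satisfies $C'(6/1201)$, and Greendlinger's lemma takes the following form.

\begin{fact}[{\cite[Theorem V.4.4]{LS}}]\label{fact:green}
Every non-empty freely reduced word which is trivial in $G$ contains a subword $s$ such that $sv$ is a cyclic shift of some $r_t^{\pm1}$, for a word $v$ of length $17$.
\end{fact}

In particular, $h\ne1$ and the elements $a_n$ are pairwise distinct in $G$.

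\begin{lemma}\label{lem:discrete}
The set $A=\{a_n:n\in\N\}$ has no accumulation point in any Hausdorff group topology on $G$.
\end{lemma}
\begin{proof}
Suppose that it has one. Then every neighbourhood of $1$ contains some $b_l$. Choose a neighbourhood $U$ of $1$ with $h\notin U^{300}$. For each edge $e$, choose $f(e)\in\N$ such that $g_{e,i}b_{f(e)}g_{e,i}^{-1}\in U$ for all $i\le100$.

Define successively $\gamma\in V_3$, $\beta\in V_2$ and $\alpha\in V_1$ by
\[
\gamma(\alpha',\beta')=f(\alpha'\beta'),\qquad \beta(\alpha')=f(\alpha'\gamma),\qquad \alpha=f(\beta\gamma),
\]
where $\alpha'$ and $\beta'$ range over $V_1$ and $V_2$. For $t=(\alpha,\beta,\gamma)$, all $300$ brackets of $r_t$ lie in $U$. So $h\in U^{300}$, a contradiction.
\end{proof}

Let $F$ be a finite subset of $V_1\cup V_2\cup V_3$. Let $S_F$ consist of $h$, all the $a_n$, and the $g_{e,i}$ with $e\subseteq F$. Let $G_F$ be the subgroup generated by $S_F$. We call a letter \emph{new} if it is not in $S_F^{\pm1}$. If $t\subseteq F$, then $r_t$ has no new letters. If $t\not\subseteq F$, then at least two edges of $t$ are not contained in $F$. Each edge contributes $200$ special letters to $r_t$, so in Fact \ref{fact:green}:
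\begin{equation}\label{eq:383}
\text{if $t\not\subseteq F$, then $s$ contains at least $383$ new letters, and $v$ at most $17$.}
\end{equation}
By Dehn's algorithm, it follows that $G_F=\langle S_F\mid r_t,\ t\subseteq F\rangle$.

\begin{lemma}\label{lem:subspace}
The subspace $G_F$ of $(G,\Zar_G)$ is Noetherian.
\end{lemma}
\begin{proof}
The group $G_F$ is the free product of a finitely presented $C'(1/6)$ group and a countable free group, so it embeds in a hyperbolic group. Hyperbolic groups are equationally Noetherian \cite{RW}, and hence have Noetherian Zariski topology \cite{BMR}. The latter property passes to subgroups \cite[Lemma 3.3]{Bryant}. So it suffices to show that $E_w\cap G_F$ is $\Zar_{G_F}$-closed for every $w\in G[x]$.

Write $w=w_0s_1w_1\cdots s_lw_l$, where the $s_i$ are new letters and $w_i\in G_F[x]$. We use induction on $l$, the case $l=0$ being clear. A \emph{reduction} of $w$ is an equality
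\[
s_iu_is_{i+1}\cdots u_{j-1}s_j=u'\quad\text{in }G,
\]
where $i<j$ and the $u_k$ are words over $S_F$, of one of two kinds:
\begin{itemize}
\item[(1)] $j=i+1$, $s_j=s_i^{-1}$, and $u_i$ and $u'$ are empty;
\item[(2)] the left side has at least $383$ new letters, $u'$ has at most $17$, and the left side followed by $(u')^{-1}$ is a cyclic shift of some $r_t^{\pm1}$.
\end{itemize}
In (2) the letters $s_i,\dots,s_j$ involve two edges of $t$, so they determine $t$. Hence $w$ has finitely many reductions. Given one, let $w'$ be obtained from $w$ by replacing $s_iw_i\cdots w_{j-1}s_j$ with $u'$. The set
\begin{equation}\label{eq:piece}
\{g\in G_F:\ w'(g)=1\text{ and }w_k(g)=u_k\text{ for }i\le k<j\}
\end{equation}
is contained in $E_w$, and it is $\Zar_{G_F}$-closed by induction.

Conversely, let $g\in E_w\cap G_F$. Replace each $w_k$ in $w$ by a shortest word over $S_F$ representing $w_k(g)$. If the result is not freely reduced, then $g$ lies in the set \eqref{eq:piece} for a reduction of kind (1). Otherwise it contains a subword $s$ as in Fact \ref{fact:green}. Here $t\not\subseteq F$, since the chosen words are shortest. By \eqref{eq:383}, the part of $s$ from its first new letter to its last gives a reduction of kind (2) whose set \eqref{eq:piece} contains $g$. So $E_w\cap G_F$ is a finite union of closed sets.
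\end{proof}

The next proof adapts the graph method of Arzhantseva and Ol'shanskii \cite{AO}.

\begin{lemma}\label{lem:free}
If $w\in G_F[x]$ is non-trivial, then $E_w\subseteq G_F$.
\end{lemma}
\begin{proof}
Fix $u\in G\setminus G_F$. We must show that evaluation at $u$ is injective on $G_F[x]$.

Let $R$ be the rose with vertex $o$ and one loop for each letter of $S_F$. Consider connected graphs $\Lambda$ obtained from $R$ by adding finitely many \emph{outer} edges labelled by letters of $S$. Let $\hat\Lambda$ be obtained from $\Lambda$ by attaching discs to $R$ along the words $r_t$ with $t\subseteq F$. Reading labels defines a homomorphism $\pi_1(\hat\Lambda,o)\to G$. Say that $\Lambda$ \emph{represents $u$} if some isomorphism $\pi_1(\hat\Lambda,o)\cong G_F[x]$, identical on $G_F$, turns this homomorphism into evaluation at $u$. Adding to $R$ a loop which spells $u$ gives such a graph.

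Take a graph $\Lambda$ representing $u$ with the fewest outer edges. Its outer edges form exactly one cycle, and it has no vertex of degree $1$. So the outer edges form at most two arcs: either a closed arc at $o$, or an arc from $o$ to another vertex together with a closed arc at that vertex.

Moreover, $\Lambda$ is folded: no two distinct oriented edges have the same origin and label. Indeed, if two such edges had different endpoints, identifying them would be a homotopy equivalence reducing the number of outer edges. If they had the same endpoint, identifying them would kill the only outer cycle without changing the image in $G$, and we would get $u\in G_F$.

Suppose that $\pi_1(\hat\Lambda,o)\to G$ is not injective, and take a shortest loop at $o$ representing a non-trivial element of the kernel. Its label is freely reduced, so it has a subpath $\delta$ whose label $s$ is as in Fact \ref{fact:green}. If $\delta$ lay in $R$, then $t\subseteq F$ by \eqref{eq:383}, and replacing $s$ with $v^{-1}$ would shorten the loop. So $\delta$ contains an outer edge.

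We claim that $\delta$ has no subpath $\eta$ of length $28$ within a single pass along an arc. Suppose otherwise. Any other run of $\delta$ inside $\eta$, in either direction, reaches an end of $\eta$, and it has length at most $5$ by \eqref{eq:pieces}. So the segment $\mu$ formed by the middle $18$ edges of $\eta$ is traversed exactly once by $\delta$. Attach an arc $\nu$ labelled $v$ from the end of $\delta$ to its origin, and a disc along $\delta\nu$. Let $\Lambda'$ be $\Lambda\cup\nu$ with the interior of $\mu$ removed. The new complex collapses both onto $\hat\Lambda$ and onto $\hat\Lambda'$, and $sv=1$ in $G$. So $\Lambda'$ represents $u$. It has one outer edge fewer than $\Lambda$, which proves the claim.

The path $\delta$ traverses at most two arcs completely, and in addition it may run along a part of an arc at its start and at its end. By the claim, it uses at most $4\cdot27=108$ different outer edges. Each special letter occurs at most twice in $s$, so at most $216$ special letters of $s$ are read on outer edges. If $t\not\subseteq F$, this contradicts \eqref{eq:383}. If $t\subseteq F$, then $s$ has no new letters, whereas all outer edges at $o$ carry new letters because $\Lambda$ is folded. Then $\delta$ consists entirely of outer edges. Since $s$ has at least $583$ special letters, this is again a contradiction.
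\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:noeth}:}
A proper $\Zar_G$-closed set is contained in a finite union of sets $E_w$ with $w$ non-trivial. All coefficients of these words lie in a single $G_F$, so the set is contained in $G_F$ by Lemma \ref{lem:free}. Lemma \ref{lem:subspace} now shows that every descending chain of closed sets stabilizes, so $\Zar_G$ is Noetherian. By Lemma \ref{lem:discrete}, every subset of the infinite set $A$ is $\Mar_G$-closed. Hence $\Mar_G$ is not Noetherian, and $\Mar_G\ne\Zar_G$.\qed

\section{Open questions}\label{sec:questions}

A group is \emph{equationally Noetherian} if every system of equations in finitely many variables, with coefficients in the group, is equivalent to a finite subsystem \cite{BMR}. Linear groups and abelian groups have this property, and it implies that the Zariski topology is Noetherian. Section \ref{sec:noeth} treats only equations in one variable, and we do not know whether the group constructed there is equationally Noetherian. So our results leave the following case undecided.

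\begin{question}
Does every equationally Noetherian group belong to $\MZ$?
\end{question}

By Theorem \ref{thm:nilp}, the varieties generated by our nilpotent examples are not contained in $\MZ$, whereas every abelian variety is.

\begin{question}
Does every non-abelian variety of groups contain a group outside $\MZ$?
\end{question}

\end{document}
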